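\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Factorisation and Uniform Partitions]{Factorisation and Uniform Partitions
of Multidimensional Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}
\begin{abstract}
Alon, Newman, Shen, Tardos and Vereshchagin showed that a set of $N$ points in an
$n$-fold product can be partitioned into polylogarithmically many parts, in each
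of which the sizes of parallel sections agree up to a factor depending on $n$.
We show that this factor can be taken arbitrarily close to $1$, using
$(\log N)^{2^n-2+o(1)}$ parts. The exponent is best possible. In two dimensions
the factor can be taken equal to $1$: every bipartite graph with $N$ edges
decomposes into $O(\log^2N)$ biregular graphs, and this bound is sharp. The proofs
rest on two pointwise factorisations, one obtained from an optimisation problem
involving entropy and the other from M\"obius inversion.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
In this paper we study how evenly a finite subset of a product space can be made
to lie over all of its coordinate projections at once, when we are permitted to
cut it into a small number of pieces. To set the scene we first look at a single
projection, where everything can be done by hand. Throughout, $\log$ denotes the
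logarithm to base $2$ and $\ln$ the natural logarithm.

\subsection{The setting of a single projection}
Let $S$ be a set of $N$ points and let $\pi$ be a map defined on $S$. Write the
size of each fibre of $\pi$ in binary, cut the fibre accordingly, and collect
together all the pieces of size $2^j$. We obtain a partition of $S$ into at most
$1+\log N$ parts, in each of which all nonempty fibres have \emph{exactly} the
same size.

With two or more maps this procedure breaks down, because an adjustment to one
family of fibres disturbs the others.

\subsection{The multidimensional setting}
Let $n\geq2$ and let $T$ be a finite subset of $X_1\times\dots\times X_n$. For
$I\subseteq[n]=\{1,\dots,n\}$ let $\pi_I$ be the projection onto the coordinates
in $I$. The \emph{$I$-fibre} of $T$ through $x\in T$ is
$\{y\in T:\pi_Iy=\pi_Ix\}$, and we denote its size by $d_I^T(x)$. We write $\cI$
for the family of nonempty proper subsets of $[n]$, and we set
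\[ m=|\cI|=2^n-2. \]

\begin{definition}
Let $c\geq1$. The set $T$ is {\bf $c$-uniform} if $d_I^T(x)\leq c\,d_I^T(y)$ for
all $I\in\cI$ and all $x,y\in T$. We denote by $P_n(N,c)$ the least $r$ such that
every subset of an $n$-fold product with at most $N$ points can be partitioned
into at most $r$ sets which are $c$-uniform.
\end{definition}

One may ask, more generally, that the sections $\pi_JF$ have comparable sizes as
$F$ runs over the $I$-fibres, for all disjoint $I$ and $J$. In a $c$-uniform set
these sizes lie between $\min d_I^T/\max d^T_{I\cup J}$ and
$\max d_I^T/\min d^T_{I\cup J}$, and so they agree up to a factor $c^2$. Our results
therefore apply equally to this formulation.

Alon, Newman, Shen, Tardos and Vereshchagin \cite{ANSTV} proved that for each $n$
there is \emph{some} constant $c=c(n)$ for which $P_n(N,c)$ is bounded by a power
of $\log N$. They used such partitions to give a combinatorial interpretation of
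every information inequality. They also treated a weaker notion, in which the
largest section is compared with the average one instead of the smallest, and for
that notion any constant $c>1$ is admissible. This leaves open the following
problem.

\medskip\noindent
{\em Is $P_n(N,c)$ polylogarithmic in $N$ for every $c>1$? Can one even take $c=1$?
If so, how many parts are needed?}

\medskip\noindent
The difficulty lies with the small fibres. Deleting one of them takes points away
from $m-1$ other families of fibres. When $c$ is close to $1$ those fibres have
little to spare, and the deletions may spread until nothing is left.

\subsection{Examples}
\begin{example}\label{groups}{\rm [Groups and entropy]}
A subgroup of a product of finite groups is $1$-uniform. If $\xi$ is a uniformly
random point of any $1$-uniform set $T$, then each $\pi_I\xi$ is uniformly
distributed on $\pi_IT$, and so has entropy $\log|\pi_IT|$. These are the
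quasi-uniform random variables of Chan \cite{Chan}.
\end{example}

\begin{example}\label{graphs}{\rm [Bipartite graphs]}
When $n=2$ a set $T$ is the edge set of a bipartite graph, and its fibre sizes are
the nonzero degrees. We always discard isolated vertices. Then $T$ is $1$-uniform
precisely when it is \emph{$(q_1,q_2)$-biregular} for some $q_1,q_2$, meaning that
every vertex on side $i$ has degree $q_i$.
\end{example}

\begin{example}{\rm [A triangle]}
The set $\{(i,j):0\leq i<j<2^k\}$ has fibres of every size from $1$ to $2^k-1$.
Classify its points by the most significant binary digit in which $i$ and $j$
differ. This gives $k$ parts, each a disjoint union of equal complete bipartite
graphs, and hence each $1$-uniform.
\end{example}

\subsection{Exact uniformity -- the case $n=2$}
In two dimensions we solve the problem completely, up to the value of a constant.

\begin{thm}\label{mainA}
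The edges of every bipartite graph with $N\geq2$ edges can be partitioned into
$O(\log^2N)$ biregular graphs. That is, $P_2(N,1)=O(\log^2N)$.
\end{thm}

\subsection{Almost exact uniformity -- the general case}
The first question has an affirmative answer in every dimension.

\begin{thm}\label{mainB}
For each $n\geq2$ there is a constant $C$ such that, for all $N\geq4$ and
$0<\varepsilon\leq1$,
\[ P_n(N,1+\varepsilon)\leq C\varepsilon^{-C}(\log N)^{2^n-2}(\log\log N)^C. \]
\end{thm}

In particular, the number of parts remains polylogarithmic when $\varepsilon$ is
any fixed negative power of $\log N$. The exponents in both theorems are optimal,
and would be so even if we asked only for a large constant $c$.

\begin{prop}\label{lower}
For each $n\geq2$ and $c\geq1$ there is $\gamma>0$ such that
$P_n(N,c)\geq\gamma(\log N)^{2^n-2}$ for all $N\geq2$.
\end{prop}

Thus $P_2(N,c)$ has order $\log^2N$ for every fixed $c\geq1$, and
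$P_n(N,c)=(\log N)^{2^n-2+o(1)}$ for every fixed $c>1$. Proposition~\ref{lower} is
the easy half of these statements. Estimates for the number of parts are also
discussed in \cite{ANSTV}, and our contribution lies in Theorems~\ref{mainA}
and~\ref{mainB}.

\subsection{Structure of the paper}
Part~\ref{partone} contains the proofs of the two theorems. In
Section~\ref{statements} we state and discuss two local results, each of which
produces a single uniform subset. In Section~\ref{global} we pass from these to
partitions. The local results are proved in Sections~\ref{two} and~\ref{general}.
In Part~\ref{parttwo} we return to Example~\ref{groups} and prove
Proposition~\ref{lower}.

\subsection{What remains open}
For $n\geq3$ we do not know whether $P_n(N,1)$ is polylogarithmic, nor whether the
power of $\log\log N$ in Theorem~\ref{mainB} can be removed.

\part{The local results and the proofs of the theorems}\label{partone}

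\section{Statement and discussion of the local results}\label{statements}
From now on we fix $n$, and we put
\[ b=2m^m,\qquad K=2mb,\qquad L=\log(4N). \]
We write $Y\lesssim Z$ if $Y\leq CZ$ for a constant $C$ depending only on $n$. An
inequality involving $d_I^T$ is understood to hold at every point of $T$.

\begin{definition}
Let $D=(D_I)_{I\in\cI}$ with each $D_I\geq1$. We say that $T$ is {\bf bounded by
$D$} if $d_I^T\leq D_I$ for all $I\in\cI$. It has {\bf profile $D$} if
$D_I/K<d_I^T\leq D_I$ for all $I\in\cI$. We set $D_{[n]}=1$.
\end{definition}

Given a set with profile $D$, we seek a nonempty subset which is far more uniform,
and whose fibres are not much smaller. We shall not need any lower bound on the
total size of this subset.

\subsection{Two dimensions}
\begin{thm}\label{localA}
For each $A\geq1$ there is $\kappa>0$ with the following property. Suppose that $G$
is a nonempty bipartite graph whose degrees on side $i$ lie in $[D_i/A,D_i]$, and
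that $\kappa D_i\geq1$, for $i=1,2$. Let $q_i$ be the largest power of $2$ not
exceeding $\kappa D_i$. Then $G$ has a nonempty $(q_1,q_2)$-biregular subgraph.
\end{thm}

\begin{remark}
When $D_1=D_2$ this is a theorem of Chakraborti, Janzer, Methuku and Montgomery
\cite{CJMM}. As they do, we first pass to a structure which is extremely close to
regular, and then use the algebraic method of Alon, Friedland and Kalai \cite{AFK}.
Their first step is a random process. Ours is an optimisation problem which is
insensitive to the ratio $D_1/D_2$.
\end{remark}

\subsection{General dimension}
\begin{thm}\label{localB}
There are constants $C_0,C_1\geq1$, depending only on $n$, for which the following
holds. Let $0<\varepsilon\leq1$ and $\Lambda=C_0\varepsilon^{-2}L$. Form a graph on
$\cI\cup\{[n]\}$ by joining distinct $I$ and $J$ whenever
\begin{equation}\label{close}
|\log D_I-\log D_J|\leq C_1\log\Lambda,
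\end{equation}
and let $\rho(D)$ be the largest number of edges of a forest in this graph. Then
every nonempty set $U$ with profile $D$ and $|U|\leq N$ has a nonempty
$(1+\varepsilon)$-uniform subset $V$ such that
\[ d_I^V\gtrsim(\Lambda\log^m\Lambda)^{-\rho(D)}D_I\qquad\text{for all }I\in\cI. \]
\end{thm}

\begin{remark}
Each independent relation \eqref{close} costs a factor of about $L$. It also
reduces the number of profiles to be considered by a factor of about $L$. This
balance is what gives the optimal exponent in Theorem~\ref{mainB}.
\end{remark}

\section{From a single subset to a partition}\label{global}
\subsection{Preliminaries}
We begin with the standard procedure for removing small fibres.

\begin{lem}\label{core}
Let $\theta_I>0$ for $I\in\cI$. Every finite set $T$ is the disjoint union of a
set $T^\circ$ and sets $R_I$, $I\in\cI$, such that $d_I^{T^\circ}>\theta_I$ and
$d_I^{R_I}\leq\theta_I$ for each $I$. In particular,
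$|T\setminus T^\circ|\leq\sum_I\theta_I|\pi_IT|$.
\end{lem}

\begin{proof}
As long as the current set has, for some $I$, an $I$-fibre with at most $\theta_I$
points, move that fibre to $R_I$. For each $I$, a given value of $\pi_I$ is used in
this way at most once. Let $T^\circ$ be what remains.
\end{proof}

We call $T^\circ$ the \emph{core} of $T$ with thresholds $\theta_I$. We say that a
set is \emph{$D$-light} if it is a disjoint union of sets $R_I$, $I\in\cI$, with
$d_I^{R_I}\leq D_I/b$.

\subsection{The descent}
For a vector $k=(k_I)_{I\in\cI}$ of nonnegative integers, let $|k|=\sum_Ik_I$ and
\[ D_I(k)=N\,m^{|k|}\,b^{-k_I}. \]
Let $\cD_N$ be the set of those $D(k)$ all of whose entries are at least $1$.
Since $\prod_ID_I(k)=N^m2^{-|k|}$, these have $|k|\leq m\log N$. The map
$k\mapsto(\log D_I(k))_I$ is affine. Its linear part is symmetric, with
eigenvalues $-\log b$ and $m\log m-\log b=-1$. Consequently
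\begin{equation}\label{net}
\text{the points }(\log D_I)_{I\in\cI},\ D\in\cD_N,\text{ are $1$-separated and lie in }[0,CL]^m.
\end{equation}
In particular $|\cD_N|\lesssim L^m$.

\begin{lem}\label{descent}
Let $|S|\leq N$. Suppose that for each $D\in\cD_N$, and each $T\subseteq S$ bounded
by $D$, we have chosen $G_D(T)\subseteq T$ so that $T\setminus G_D(T)$ is $D$-light.
Then $S$ is a disjoint union of sets $G_D(T_D)$, one for each $D\in\cD_N$, where
$T_D\subseteq S$ is bounded by $D$.
\end{lem}

\begin{proof}
We construct sets $T_k$, with $I$-fibres of size at most $D_I(k)$ for all $I$, by
induction on $|k|$. We start with $T_0=S$. If $D(k)\in\cD_N$, we set aside
$G_{D(k)}(T_k)$ and split the rest of $T_k$ into sets $R_I(k)$ as in the definition
of lightness. If $D(k)\notin\cD_N$, then $T_k$ is necessarily empty, and we take
each $R_I(k)$ to be empty. For $k\neq0$ let
\[ T_k=\bigcup_{I\,:\,k_I\geq1}R_I(k-e_I), \]
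where the $e_I$ are the standard basis vectors.

For $J\neq I$, the $J$-fibres of $R_I(k-e_I)$ have size at most
$D_J(k-e_I)=D_J(k)/m$. Its $I$-fibres have size at most $D_I(k-e_I)/b=D_I(k)/m$.
The union has at most $m$ terms, so $T_k$ satisfies the required bounds. At each
stage every remaining point is either set aside or passed to exactly one set of
the next stage. Since $T_k$ is empty when $|k|>m\log N$, every point is eventually
set aside.
\end{proof}

Taking $G_D(T)$ to be the core of $T$ with thresholds $D_I/b$, we recover the
theorem of \cite{ANSTV} in a form which we shall need later.

\begin{cor}\label{coarse}
Every set $S$ with $|S|\leq N$ is a disjoint union of sets $S_D$, $D\in\cD_N$,
such that $D_I/b<d_I^{S_D}\leq D_I$ for all $I\in\cI$.
\end{cor}

\subsection{Packing}
We say that $V$ has \emph{type} $(E,c)$ if $E_I\leq d_I^V\leq cE_I$ for all
$I\in\cI$. Such a set is $c$-uniform. The empty set has every type.

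\begin{lem}\label{packing}
Let $0<\delta\leq1$ and let $\cE$ be a finite nonempty set of vectors $E$ with
$E_I\geq\delta D_I$ for all $I$. Suppose that every nonempty $U\subseteq S$ with
profile $D$ has a nonempty subset of type $(E,c)$ for some $E\in\cE$. Then every
$T\subseteq S$ bounded by $D$ is the disjoint union of a $D$-light set and at most
$3m|\cE|^2/\delta$ sets which are $c$-uniform.
\end{lem}

\begin{proof}
Let $r=\lceil2m|\cE|/\delta\rceil$. Choose disjoint subsets $V_{E,j}$ of $T$, for
$E\in\cE$ and $1\leq j\leq r$, with $V_{E,j}$ of type $(E,c)$ and with union as
large as possible. Let $R$ be the rest of $T$, and let $R^\circ$ be its core with
thresholds $D_I/b$. It suffices to show that $R^\circ$ is empty. Suppose not.

Say that $x$ \emph{touches} $V$ if $\pi_Ix\in\pi_IV$ for some $I\in\cI$. Fix $E$.
An $I$-fibre of $T$ meets at most $D_I/E_I\leq1/\delta$ of the sets $V_{E,j}$, so
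each point of $T$ touches at most $m/\delta$ of them. Hence there is an index
$j(E)$ such that $V_{E,j(E)}$ is touched by at most $|R^\circ|/(2|\cE|)$ points of
$R^\circ$. Let $R'$ consist of the points of $R^\circ$ which touch none of the sets
$V_{E,j(E)}$, $E\in\cE$. Then $|R'|\geq|R^\circ|/2$.

Let $U$ be the core of $R'$ with thresholds $D_I/K$. As
$|\pi_IR^\circ|<b|R^\circ|/D_I$, Lemma~\ref{core} gives
\[ |R'\setminus U|<\frac{mb}{K}|R^\circ|=\frac{|R^\circ|}{2}. \]
So $U$ is nonempty, and it has profile $D$. It therefore has a nonempty subset $V$
of some type $(E,c)$. No point of $V$ touches $V_{E,j(E)}$, so $V\cup V_{E,j(E)}$
also has type $(E,c)$. This contradicts maximality.
\end{proof}

\subsection{Proof of Theorem~\ref{mainA}}
Here $m=2$ and $K=32$. Take $\kappa$ from Theorem~\ref{localA} with $A=32$. Let
$D\in\cD_N$, and suppose by symmetry that $D_1\geq D_2$.

If $\kappa D_2\geq1$, every nonempty set with profile $D$ has a nonempty subset of
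type $(E,1)$ with $E=(q_1,q_2)$. If $\kappa D_2<1$, the same is true with
$E=(\lceil D_1/32\rceil,1)$, since we may take a star centred on side $1$. In either
case Lemma~\ref{packing} applies with $c=1$, $|\cE|=1$ and
$\delta=\min\{\kappa/2,1/32\}$. We may thus take each $G_D(T)$ in
Lemma~\ref{descent} to be a disjoint union of boundedly many biregular graphs.
Since $|\cD_N|\lesssim L^2$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{mainB}}
Let $D\in\cD_N$. Theorem~\ref{localB} provides subsets $V$ with
$d_I^V\geq2\delta D_I$, where $0<\delta\leq1/2$ and
$\delta^{-1}\lesssim(\Lambda\log^m\Lambda)^{\rho(D)}$. Let $\cE$ consist of the
vectors $E$ such that each $E_I$ is an integer power of $1+\varepsilon$ in
$[\delta D_I,D_I]$. Since $\rho(D)\leq m$, we have
$|\cE|\lesssim(\varepsilon^{-1}\log\Lambda)^m$. Rounding each $\min d_I^V$ down to a
power of $1+\varepsilon$ shows that $V$ has type $(E,(1+\varepsilon)^2)$ for some
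$E\in\cE$. Lemmas~\ref{packing} and~\ref{descent} now give
\[ P_n(N,(1+\varepsilon)^2)\lesssim(\varepsilon^{-1}\log\Lambda)^{2m}
\sum_{D\in\cD_N}(\Lambda\log^m\Lambda)^{\rho(D)}. \]

A forest with $\rho$ edges on $\cI\cup\{[n]\}$ has $m+1-\rho$ components. One of
them contains $[n]$, where $\log D_{[n]}=0$. If \eqref{close} holds along each edge,
the numbers $\log D_I$ within a component agree up to $O(\log\Lambda)$. There are
boundedly many forests, so \eqref{net} shows that
\[ |\{D\in\cD_N:\rho(D)=\rho\}|\lesssim L^{m-\rho}\log^\rho\Lambda. \]
Recalling that $\Lambda=C_0\varepsilon^{-2}L$, we obtain
\[ P_n(N,(1+\varepsilon)^2)\lesssim\varepsilon^{-4m}L^m(\log\Lambda)^{m^2+3m}. \]
Finally $\log\Lambda\lesssim\varepsilon^{-1}\log L$, and we finish by replacing
$\varepsilon$ with $\varepsilon/3$. \qed

\section{Two dimensions: an optimisation problem}\label{two}
In this section we prove Theorem~\ref{localA}. We look for weights in $[0,1]$ on
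the edges, such that the total weight at a vertex on side $i$ is either zero or
very nearly $2q_i-1$. These will be found by minimising a functional which is
concave in the totals that are too small, and which penalises those that are too
large.

\subsection{Basic set-up}
We may suppose that $D_1\geq D_2$. Put
\[ M=e^5(4A)^6,\qquad\kappa=\frac{1}{6M\ln(2M)},\qquad w_i=2q_i-1,\qquad
\eta=\frac{M\kappa}{w_2}. \]
Then $w_1\geq w_2\geq1$, $\eta\leq M\kappa\leq1/6$, and
\begin{equation}\label{wsize}
\kappa D_i/2\leq w_i\leq2\kappa D_i.
\end{equation}
For a vertex $v$ on side $i$ we write $w_v=w_i$. Given nonnegative weights $p_{uv}$
on the edges of $G$, we define the \emph{load} at $v$ to be
\[ \ell_v=\frac1{w_v}\sum_up_{uv}. \]
With the convention $0\ln0=0$, we consider
\[ \Phi(p)=\sum_{uv}p_{uv}\ln\frac{p_{uv}}{(4A)^6\kappa}+\sum_vw_v\,\phi(\ell_v),
\qquad\phi(\ell)=-3\ell\ln\ell+\frac{(\ell-1)_+^2}{2\eta}, \]
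where the first sum is over edges. The functional $\Phi$ is continuous and tends
to infinity as $p$ does, so it has a minimiser.

If every edge has weight $\kappa/2$, then \eqref{wsize} shows that every load lies
in $[1/(4A),1]$. Since $\sum_vw_v\ell_v=2\sum_{uv}p_{uv}$, for this choice we have
\[ \Phi(p)\leq\big(-\ln2-6\ln(4A)+6\ln(4A)\big)\sum_{uv}p_{uv}<0=\Phi(0). \]
Therefore no minimiser vanishes identically. We fix a minimiser $p$, and let $G'$
be the nonempty graph formed by the edges of positive weight.

\subsection{The first variation and factorisation}
If $uv$ is an edge of $G'$, differentiation with respect to $p_{uv}$ gives
\[ \ln\frac{p_{uv}}{(4A)^6\kappa}+1+\phi'(\ell_u)+\phi'(\ell_v)=0. \]
Now $\phi'(\ell)=-3\ln\ell-3+(\ell-1)_+/\eta$, and so the weights factorise as
\begin{equation}\label{factor}
p_{uv}=M\kappa\,g(\ell_u)\,g(\ell_v),\qquad g(\ell)=\ell^3e^{-(\ell-1)_+/\eta}.
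\end{equation}
Since $\ell^3\leq e^{3(\ell-1)_+}$ and $\eta\leq1/6$, we have
$g(\ell)\leq e^{-(\ell-1)_+/(2\eta)}\leq1$. The first consequence is that
\begin{equation}\label{small}
p_{uv}\leq M\kappa=\eta w_2\qquad\text{for every edge }uv.
\end{equation}
For the second, suppose that $\ell_v\geq1$. By \eqref{wsize}, some edge at $v$ has
weight at least $\kappa/2$. Thus \eqref{factor} gives $g(\ell_v)\geq1/(2M)$. It
follows that for every vertex $v$,
\begin{equation}\label{upper}
\ell_v\leq1+2\eta\ln(2M)=1+\frac1{3w_2}.
\end{equation}

\subsection{The second variation}
We claim that
\begin{equation}\label{lowerload}
\ell_v\geq1\qquad\text{for every vertex $v$ of $G'$.}
\end{equation}
Suppose instead that $0<\ell_v<1$, and let $\sigma=\sum_up_{uv}>0$. For small $s$,
let $p^s$ be obtained from $p$ by multiplying the weights of all edges at $v$ by
$1+s$. We estimate the contributions to $\Phi(p^s)+\Phi(p^{-s})-2\Phi(p)$.

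The sum over edges contributes $\sigma s^2+o(s^2)$. The vertex $v$ contributes
$-3\sigma s^2+o(s^2)$, because $\phi''(\ell)=-3/\ell$ on $(0,1)$. The load at a
neighbour $u$ changes by $\pm h$, where $h=sp_{uv}/w_u$. As $-3\ell\ln\ell$ is
concave, we have $\phi(\ell+h)+\phi(\ell-h)-2\phi(\ell)\leq h^2/\eta$. So by
\eqref{small} the neighbours together contribute at most
\[ s^2\sum_u\frac{p_{uv}^2}{\eta w_u}\leq\sigma s^2. \]
The total is at most $-\sigma s^2+o(s^2)$, which is negative for small $s\neq0$.
This contradicts the minimality of $p$, and \eqref{lowerload} is proved.

\subsection{Proof of Theorem~\ref{localA}}
Let $n_i$ be the number of vertices of $G'$ on side $i$. Put
$p'=p/(1+1/(3w_2))$, and let $W$ and $W'$ be the total weights of $p$ and $p'$.
By \eqref{small} and \eqref{upper}, $p'$ belongs to the polytope of functions $y$
on the edges of $G'$ satisfying
\[ 0\leq y_{uv}\leq1,\qquad\sum_uy_{uv}\leq w_v. \]
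The incidence matrix of a bipartite graph is totally unimodular, so this polytope
has integral vertices; see \cite[Chapter 19]{Sch}. Hence $G'$ has a subgraph $H$,
with at least $W'$ edges, whose degrees on side $i$ are at most $2q_i-1$.

By \eqref{lowerload} we have $w_in_i\leq W$ for $i=1,2$. We also have
$W'\leq w_2n_2$. Therefore
\begin{equation}\label{count}
\sum_{i=1}^2(q_i-1)n_i=\frac12\sum_{i=1}^2(w_i-1)n_i
\leq W-\frac{n_2}2=W'+\frac{W'}{3w_2}-\frac{n_2}2<W'.
\end{equation}

We now use Olson's theorem \cite{Olson}: if $r_1,\dots,r_t$ are powers of the same
prime, then every sequence of more than $\sum_j(r_j-1)$ elements of
$\prod_j\mathbb{Z}/r_j\mathbb{Z}$ has a nonempty subsequence with sum zero.
Following \cite{AFK}, we apply it to the incidence vectors of the edges of $H$ in
the group $(\mathbb{Z}/q_1\mathbb{Z})^{n_1}\times(\mathbb{Z}/q_2\mathbb{Z})^{n_2}$.
By \eqref{count}, $H$ has a nonempty subgraph whose degrees on side $i$ are
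divisible by $q_i$. These degrees are less than $2q_i$, so each is $0$ or $q_i$. \qed

\begin{remark}
The last step is special to two dimensions. With $m$ families of fibres, the
left-hand side of \eqref{count} would be approximately $mW'/2$.
\end{remark}

\section{General dimension: an explicit factorisation}\label{general}
\subsection{Overview of the proof}
We turn to Theorem~\ref{localB}. The idea is most easily seen in a bipartite graph.
Keep each vertex with probability proportional to its degree, and each edge with
probability inversely proportional to the product of the degrees of its ends. If a
vertex $v$ of degree $d$ is kept, each edge at $v$ survives, together with its other
end, with probability proportional to $1/d$. The expected degree of $v$ therefore
depends only on its side. Random deletion of vertices and edges is also used to
regularise graphs in \cite{CJMM}.

In general the fibres are nested, and we obtain the probabilities by M\"obius
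inversion. For the fibre sizes to be close to their expectations we need the
following condition.

\begin{definition}
A set $T$ is {\bf $\Lambda$-separated} if, whenever
$\emptyset\neq I\subset J\subseteq[n]$, either the $I$-fibres and the $J$-fibres of
$T$ coincide, or $d_I^T\geq\Lambda d_J^T$ at every point of $T$.
\end{definition}

We first treat separated sets, and then show how to find them.

\subsection{Separated sets}
\begin{lem}\label{sample}
If $C_0$ is large enough and $\Lambda=C_0\varepsilon^{-2}L$, then every nonempty,
$K$-uniform, $\Lambda$-separated set $T$ with $|T|\leq N$ has a nonempty
$(1+\varepsilon)$-uniform subset $V$ such that $d_I^V\gtrsim d_I^T$ on $V$ for all
$I\in\cI$.
\end{lem}

\begin{proof}
Let $\cP$ and $\cQ$ range over the \emph{distinct} partitions of $T$ into
$I$-fibres, for $\emptyset\neq I\subseteq[n]$. There are at most $m+1$ of these,
and one is the partition into singletons. Write $\cQ\succeq\cP$ if each block of
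$\cP$ lies in a block of $\cQ$, and let $d_\cP(x)$ be the size of the block of
$\cP$ containing $x$.

Working downwards from the coarsest partitions, define positive functions $g_\cP$
on $T$ by
\begin{equation}\label{mobius}
d_\cP(x)=\prod_{\cQ\succeq\cP}g_\cQ(x).
\end{equation}
By induction, $g_\cP$ is constant on the blocks of $\cP$, and
$\max g_\cP\lesssim\min g_\cP$ because $T$ is $K$-uniform. For the partition into
singletons, \eqref{mobius} is the factorisation
\begin{equation}\label{one}
1=\prod_\cQ g_\cQ(x).
\end{equation}

Let $\mu_\cQ=\max g_\cQ$. For each partition $\cQ$ and each of its blocks, keep the
block with probability $g_\cQ/\mu_\cQ\gtrsim1$, all choices being independent. Let
$\xi_\cQ(x)$ be the indicator that the block of $\cQ$ containing $x$ is kept, and
let $V$ be the set of $x$ with $\xi_\cQ(x)=1$ for all $\cQ$.

Fix a block $B$ of $\cP$. For $\cQ\succeq\cP$ the function $\xi_\cQ$ is constant on
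$B$. Hence $|V\cap B|$ is either zero or
\[ Z_B=\sum_{x\in B}\ \prod_{\cQ\not\succeq\cP}\xi_\cQ(x). \]
By \eqref{mobius} and \eqref{one} we have
$\prod_{\cQ\not\succeq\cP}g_\cQ=1/|B|$ on $B$, and so
\[ \mathbb{E}Z_B=\tau_\cP:=\prod_{\cQ\not\succeq\cP}\mu_\cQ^{-1}. \]
This number does not depend on $B$. Moreover $\tau_\cP\gtrsim|B|$, since all the
probabilities are bounded below.

Suppose that $\cP$ consists of the $I$-fibres and $\cQ\not\succeq\cP$ of the
$J$-fibres. Then the $I$-fibres and the $(I\cup J)$-fibres do not coincide. By
separation, $|B\cap B'|\leq|B|/\Lambda$ for each block $B'$ of $\cQ$. Changing the
choice made at $B'$ alters $Z_B$ by at most $|B\cap B'|$, and
\[ \sum_{\cQ\not\succeq\cP}\ \sum_{B'\in\cQ}|B\cap B'|^2\leq\frac{m|B|^2}{\Lambda}. \]
The bounded differences inequality \cite{McD} states that a function of
independent variables, which changes by at most $c_j$ when the $j$th variable is
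changed, deviates from its mean by more than $t$ with probability at most
$2\exp(-2t^2/\sum_jc_j^2)$. Therefore
\[ \mathbb{P}\big(|Z_B-\tau_\cP|>\varepsilon\tau_\cP/3\big)
\leq2\exp(-c_n\varepsilon^2\Lambda)=2\exp(-c_nC_0L) \]
for some $c_n>0$ depending only on $n$.

There are at most $(m+1)N$ blocks. On the other hand, any given point of $T$ lies
in $V$ with probability $\gtrsim1$. So if $C_0$ is large enough, there is an outcome
in which $V$ is nonempty and $|Z_B-\tau_\cP|\leq\varepsilon\tau_\cP/3$ for all $\cP$
and all $B\in\cP$. Since $(1+\varepsilon/3)/(1-\varepsilon/3)\leq1+\varepsilon$,
this $V$ is as required.
\end{proof}

\subsection{Subsets of a set with given profile}
\begin{lem}\label{relative}
Let $U$ have profile $D$, and let $T\subseteq U$ with $|T|=\delta|U|>0$.
\begin{enumerate}
\item[(a)] If $T$ is $K$-uniform, then $d_I^T\geq\delta D_I/K^2$ for all $I\in\cI$.
\item[(b)] In any case, $T$ has a $K$-uniform subset $T'$ with
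$|T'|\gtrsim|T|/\log^m(2/\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|\pi_IT|\leq|\pi_IU|\leq K|U|/D_I$. So some $I$-fibre of $T$ has at least
$\delta D_I/K$ points, and (a) follows.

For (b), partition $T$ into sets $T_{D'}$ by Corollary~\ref{coarse}. These are
$K$-uniform, since $b\leq K$. If $T_{D'}$ is nonempty then $D'_I<bD_I$ for all $I$,
and we put $s(D')=\max_I\log(bD_I/D'_I)$. By \eqref{net}, the number of nonempty
parts with $s(D')\leq t$ is $\lesssim(1+t)^m$. Also
\[ |T_{D'}|\leq\min_ID'_I|\pi_IU|\leq Kb\,2^{-s(D')}|U|. \]
So for each positive integer $t$, the parts with $s(D')>t$ together contain
$\lesssim|U|\sum_{j\geq t}(2+j)^m2^{-j}\lesssim2^{-t/2}|U|$ points. This is at most
$|T|/2$ for a suitable $t\lesssim\log(2/\delta)$. We take $T'$ to be the largest of
the remaining parts.
\end{proof}

\subsection{Proof of Theorem~\ref{localB}}
Take $C_0$ from Lemma~\ref{sample}. We construct nonempty $K$-uniform sets
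$U=U_0\supseteq U_1\supseteq\cdots$, stopping as soon as one is $\Lambda$-separated.
Write $\delta_j=|U_j|/|U|$.

If $U_j$ is not $\Lambda$-separated, there are $I_j\subset J_j$ whose fibres in
$U_j$ do not coincide, and a point $x\in U_j$ with
\begin{equation}\label{bad}
d_{I_j}^{U_j}(x)<\Lambda\,d_{J_j}^{U_j}(x).
\end{equation}
By $K$-uniformity, the same inequality holds throughout $U_j$ with $K^2\Lambda$ in
place of $\Lambda$. From each $I_j$-fibre we retain just one $J_j$-fibre. The
resulting set has at least $|U_j|/(K^2\Lambda)$ points, and we let $U_{j+1}$ be the
subset of it provided by Lemma~\ref{relative}(b).

The $I_j$-fibres and $J_j$-fibres coincide in $U_{j+1}$ and in all its subsets. It
follows that $I_j$ and $J_j$ are not joined by a path of earlier pairs, for
otherwise their fibres would already coincide in $U_j$. So the pairs
$\{I_j,J_j\}$ form a forest on $m+1$ vertices, and the construction stops after
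$r\leq m$ steps.

By induction on $j\leq r$ we have $\log(2/\delta_j)\lesssim\log\Lambda$ and
\begin{equation}\label{density}
\delta_j\gtrsim(\Lambda\log^m\Lambda)^{-j}.
\end{equation}
Lemma~\ref{relative}(a) and \eqref{bad} give
$\delta_jD_{I_j}/K^2\leq\Lambda D_{J_j}$. In the other direction,
$D_{J_j}\leq Kd^U_{J_j}\leq Kd^U_{I_j}\leq KD_{I_j}$. Hence each pair
$\{I_j,J_j\}$ satisfies \eqref{close}, provided that $C_1$ is large enough in terms
of $n$. Therefore $r\leq\rho(D)$.

Finally we apply Lemma~\ref{sample} to $U_r$. By Lemma~\ref{relative}(a) and
\eqref{density}, the resulting $(1+\varepsilon)$-uniform set $V$ satisfies
\[ d_I^V\gtrsim\delta_rD_I\gtrsim(\Lambda\log^m\Lambda)^{-\rho(D)}D_I \]
for all $I\in\cI$. This completes the proof of Theorem~\ref{localB}, and with it
that of Theorem~\ref{mainB}. \qed

\part{Sharpness}\label{parttwo}

\section{Groups revisited}
To prove Proposition~\ref{lower} we place side by side many sets of the kind
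described in Example~\ref{groups}, each with a different vector of fibre sizes.

Let $h\geq1$ be an integer. For $\beta\in\{1,\dots,h\}^{\cI}$ and
$\omega=(\omega_J)_{J\in\cI}\in\prod_{J\in\cI}\mathbb{F}_2^{\beta_J}$, let
$x(\beta,\omega)$ be the point whose $i$th coordinate is
\[ x_i(\beta,\omega)=\big(\beta,(\omega_J)_{J\not\ni i}\big). \]
Let $S_\beta$ be the set of these points with $\beta$ fixed, and let
$S=\bigcup_\beta S_\beta$. Then $|S|\leq h^m2^{mh}\leq2^{2mh}$.

The point $x(\beta,\omega)$ determines $\omega$. Its coordinates in $I\in\cI$
determine $\beta$, and leave free exactly those $\omega_J$ with $J\supseteq I$. So
each $I$-fibre of $S$ lies in a single $S_\beta$, and there it has size
$2^{a_I(\beta)}$, where
\[ a_I(\beta)=\sum_{J\in\cI,\ J\supseteq I}\beta_J. \]
This system is triangular, so the $h^m$ vectors $a(\beta)\in\mathbb{Z}^m$ are
distinct.

Let $T\subseteq S$ be nonempty and $c$-uniform, and let $t_I=\log\max d_I^T$. If $T$
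meets $S_\beta$, then for every $I\in\cI$,
\[ a_I(\beta)\geq t_I-\log c\qquad\text{and}\qquad
\frac{|T\cap S_\beta|}{|S_\beta|}\leq2^{t_I-a_I(\beta)}. \]
Taking the geometric mean of the latter inequalities over $I$, and summing over
$\beta$, we obtain
\[ \sum_\beta\frac{|T\cap S_\beta|}{|S_\beta|}
\leq\prod_{I\in\cI}\ \sum_{\substack{a\in\mathbb{Z}\\a\geq t_I-\log c}}2^{(t_I-a)/m}
\leq\frac{c}{(1-2^{-1/m})^m}. \]
When summed over the parts $T$ of a partition of $S$, the left-hand side gives
$h^m$. A partition into $c$-uniform sets therefore has $\gtrsim h^m/c$ parts. For
$N\geq2^{2m}$ we take $h=\lfloor(\log N)/(2m)\rfloor$, and for smaller $N$ we use
$P_n(N,c)\geq1$. This proves Proposition~\ref{lower}. \qed

\end{document}
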